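\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity for nonlocal Hamilton--Jacobi equations]
{Optimal H\"older and Lipschitz Regularity for Degenerate Nonlocal Hamilton--Jacobi Equations}
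\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded viscosity solutions of Hamilton--Jacobi equations with a Hamiltonian of growth $m>1$ and an $x$-dependent L\'evy operator of order $\sigma\in(0,2)$, with no ellipticity assumption. For L\'evy measures that are Lipschitz in $x$ and $\sigma>1$, Ciomaga, L\^e, Ley and Topp obtained the H\"older exponent $(m-\sigma+1)/m$ and asked whether it is optimal. We prove that, under their assumptions, solutions are H\"older continuous with every exponent less than one, and that they need not be Lipschitz continuous when $\sigma\ge1$. For convex Hamiltonians the loss is at most a power of a logarithm, and no fixed power suffices. For Hamiltonians that are strictly convex in a quantitative sense, such as $b(x)|p|^m-f(x)$, solutions are Lipschitz continuous for all $\sigma\in(0,2)$ and $m>1$. This remains true for H\"older continuous $b,f$ and for measures that are $\gamma$-H\"older in $x$ with $\gamma>\sigma-1$. Below this threshold we determine the optimal H\"older exponent.
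\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the best modulus of continuity of bounded viscosity solutions of
\begin{equation}\label{eq:HJ}
\lambda u-\I u(x)+H(x,Du)=0\qquad\text{in }\R^N.
\end{equation}
Here $\lambda\ge0$, the Hamiltonian $H$ grows like $|p|^m$ with $m>1$, and
\begin{equation}\label{eq:Levy}
\I u(x)=\int_{\R^N}\Bigl(u(x+z)-u(x)-\1_B(z)\,Du(x)\cdot z\Bigr)\,\nu_x(dz),
\end{equation}
where $(\nu_x)_{x\in\R^N}$ is a family of L\'evy measures that may degenerate in an arbitrary way. Such equations come from the control of jump processes. For $\lambda>0$, their well-posedness is studied in~\cite{CLLTcomp}. A model to keep in mind is
\begin{equation}\label{eq:model}
\lambda u+a(x)(-\Delta)^{\sigma/2}u+b(x)|Du|^m=f(x)\qquad\text{in }\R^N,
\end{equation}
with $\sigma\in(0,2)$ and bounded coefficients such that $a\ge0$ and $\inf b>0$. Regularity can come from the diffusion or from the gradient term. We recall what is known in each case.

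\subsection*{Regularity coming from the diffusion.}
For kernels comparable to $|z|^{-N-\sigma}$, one has the theory of Caffarelli and Silvestre~\cite{CS09}. Under weaker nondegeneracy conditions, the method of Ishii and Lions~\cite{IL90} gives H\"older and Lipschitz estimates when the growth of $H$ is suitably restricted; see Barles, Chasseigne and Imbert~\cite{BCI11} and Barles, Chasseigne, Ciomaga and Imbert~\cite{BCCI12}. Ciomaga, L\^e, Ley and Topp~\cite[Theorem~2.4]{CLLT} recently obtained Lipschitz estimates for coercive Hamiltonians of any growth $m>1$, assuming a lower bound for $\nu_x$ on cones. These results do not apply to~\eqref{eq:model} if $a$ vanishes somewhere.

\subsection*{Regularity coming from the Hamiltonian.}
Capuzzo Dolcetta, Leoni and Porretta~\cite{CDLP10} showed that subsolutions of degenerate second-order equations are H\"older continuous when $m>2$. The nonlocal counterpart is due to Barles, Koike, Ley and Topp~\cite{BKLT15}, who found the exponent $(m-\sigma)/(m-1)$ for $1<\sigma<m$. For operators in L\'evy--It\^o form with Lipschitz data, Barles, Ley and Topp~\cite{BLT17} proved that solutions are Lipschitz continuous, by means of the weak Bernstein method of~\cite{Barles91}. For~\eqref{eq:model}, this corresponds to a Lipschitz condition on $a^{1/\sigma}$ rather than on $a$.

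For general operators~\eqref{eq:Levy}, the best available result, and our starting point, is~\cite[Theorem~2.2]{CLLT}. Assume that $x\mapsto\nu_x$ is Lipschitz in total variation, with a singularity of order $\sigma$. Then solutions are Lipschitz if $\sigma<1$, H\"older with every exponent less than one if $\sigma=1$, and H\"older with exponent
\begin{equation}\label{eq:old}
\frac{m-\sigma+1}{m}\qquad\text{if }1<\sigma<2 .
\end{equation}
Optimality for $\sigma\in[1,2)$ is left open there. The same paper gives non-Lipschitz solutions when $x\mapsto\nu_x$ is only $\gamma$-H\"older, for a range of exponents $\gamma<\sigma-1$.

\subsection*{Our contribution.}
We settle this optimality question. Theorem~\ref{thm:Hol} shows that, under the assumptions of~\cite[Theorem~2.2]{CLLT}, the exponent~\eqref{eq:old} can be replaced by \emph{any} exponent less than one. If $H$ is convex in $p$, or more generally satisfies the natural Lipschitz bound in $p$, the modulus of continuity is $Cr|\log r|^k$ for some $k$. Theorem~\ref{thm:cex} shows that the exponent one cannot be reached: for every $\sigma\in[1,2)$ there is a non-Lipschitz solution under the same assumptions, with $H$ convex. For $\sigma>1$, arbitrarily large powers $k$ are needed.

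The Hamiltonian in this counterexample is piecewise affine. Theorem~\ref{thm:Lip} shows that a quantitative form of strict convexity restores Lipschitz continuity, still with no ellipticity. In particular, \emph{bounded solutions of~\eqref{eq:model} are Lipschitz continuous for all $\sigma\in(0,2)$ and $m>1$, provided that $b,f$ are H\"older continuous and $a$ is $\gamma$-H\"older continuous with $\gamma>\sigma-1$.} For $\gamma<\sigma-1$ and $m>\sigma-\gamma$, we prove that solutions are H\"older continuous with exponent $(m-\sigma+\gamma)/(m-1)$. This is exactly the exponent of the examples in~\cite[Section~5]{CLLT}.

Let us describe the method. In~\cite{BLT17,CLLTcomp,CLLT}, superlinearity enters through the fact that the convex combination $(u+\eps c)/(1+\eps)$ of $u$ with a constant $c$ is a strict subsolution where $|Du|$ is large. This perturbs $u$ by $\eps\,\osc(u)$, so at distance $r$ one can only afford $\eps$ of the size of $r$, or $r^\theta$ for a H\"older estimate. We replace the constant by a Lipschitz envelope of $u$ itself. The envelope is very close to $u$, so a much larger $\eps$ is affordable. The result is an estimate that transfers a bound on the slope of $u$ from one scale to a smaller one, and we iterate it. To implement this we triple the variables, as in the classical proofs of semiconcavity (see~\cite{IL90}, and~\cite{Mou} for nonlocal equations), but with unequal weights. The three L\'evy measures are compared by a three-point version of the splitting into common and residual parts used in~\cite{BCI11,CLLT}.

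\subsection*{Organization of the paper.}
Section~\ref{sec:ass} contains the assumptions and the statements. In Section~\ref{sec:Hol} we establish the three-point estimate and deduce Theorem~\ref{thm:Hol}. Theorem~\ref{thm:Lip} is proved in Section~\ref{sec:Lip}, and the counterexamples are constructed in Section~\ref{sec:cex}.

\section{Assumptions and main results}\label{sec:ass}

\subsection{Notations}
We write $B_r(x)$ for the open ball of center $x$ and radius $r$, with $B_r=B_r(0)$ and $B=B_1$. We set $\osc(u)=\sup u-\inf u$ and $s_\pm=\max(\pm s,0)$. L\'evy measures give no mass to the origin, and $|\nu_x-\nu_y|$ is the total variation measure. For a Borel set $E$, we set
\[
\I[E](x,u,p)=\int_E\bigl(u(x+z)-u(x)-\1_B(z)\,p\cdot z\bigr)\,\nu_x(dz).
\]
The \emph{data} are $N$ and the constants and the modulus that appear in the assumptions below. They do not include $\lambda$. In Sections~\ref{sec:Hol} and~\ref{sec:Lip}, $C$ denotes positive constants that depend only on the data.

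\subsection{Assumptions}

\subsubsection*{Assumptions on the L\'evy measures}
There exist $C_\nu>0$, $\sigma\in(0,2)$ and $\gamma\in(0,1]$ such that:
\begin{itemize}
\item[(L1)] $\displaystyle\sup_{x\in\R^N}\int_{\R^N}\min(1,|z|^2)\,\nu_x(dz)\le C_\nu$.
\item[(L$_\gamma$)] For all $\delta\in(0,1)$ and $|x-y|\le1$, we have $|\nu_x-\nu_y|(B_\delta^c)\le C_\nu|x-y|^\gamma\delta^{-\sigma}$.
\end{itemize}
For $\gamma=1$, the second condition is part~(iii) of assumption~(L3) in~\cite{CLLT}. We need neither the other parts of~(L3) nor the tightness assumption~(L2) of that paper.

\subsubsection*{Assumptions on the Hamiltonian}
The function $H$ is continuous on $\R^N\times\R^N$. There exist $m>1$, $\alpha\in(0,1]$, positive constants $C_H,b_m,b_0,r_0$ and a nondecreasing modulus of continuity $\zeta_H$ such that:
\begin{itemize}
\item[(H0)] $\sup_x|H(x,0)|\le C_H$.
\item[(H1)] For all $x,y,p\in\R^N$ and $|q|\le1$,
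\[
H(y,p+q)-H(x,p)\le C_H|x-y|^\alpha(1+|p|^m)+\zeta_H(|q|)(1+|p|^{m-1}).
\]
\item[(H2)] For all $x\in\R^N$, $|p|\ge r_0$ and $\mu\in(0,1]$,
\[
\mu H(x,\mu^{-1}p)-H(x,p)\ge(1-\mu)(b_m|p|^m-b_0).
\]
\end{itemize}
With $\alpha=1$, these are the assumptions of~\cite{CLLT}. We say that \emph{$\zeta_H$ is linear} if one can take $\zeta_H(s)=Cs$. This is automatic when $H(x,\cdot)$ is convex. Indeed, (H1) bounds its oscillation on $B_1(p)$ by $C(1+|p|^{m-1})$, and convexity turns this into a Lipschitz bound on $B_{1/2}(p)$.

For the Lipschitz estimate, we introduce the convexity defect
\begin{equation}\label{eq:D}
\D_\eps(x,p,q):=H(x,p)+\eps H(x,q)-(1+\eps)H\Bigl(x,\frac{p+\eps q}{1+\eps}\Bigr)
\end{equation}
and the following condition.
\begin{itemize}
\item[(H3)] There exist $c_H,r_0>0$ and $n\ge2$ such that, for all $x\in\R^N$, $|p|\ge r_0$, $|q|\le|p|$ and $\eps\in(0,1/2]$,
\[
\D_\eps(x,p,q)\ge c_H\,\eps\,|p|^{m-n}|p-q|^n .
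\]
\end{itemize}

\begin{remark}\label{rk:H3}
Condition (H3) holds with $n=2$ if $H(x,\cdot)$ is convex and, for large $|p|$, is $C^2$ with $D^2_{pp}H\ge c|p|^{m-2}I$, uniformly in $x$. To see this, let $g(s)=H(x,p+s(q-p))$. Then
\[
\D_\eps(x,p,q)=\int_0^1\min\{s,\eps(1-s)\}\,g''(ds).
\]
For $s\in[1/8,1/4]$, the weight is at least $\eps/8$ and $|p|/2\le|p+s(q-p)|\le|p|$, which gives (H3). Thus, for every $m>1$, the Hamiltonian $b(x)|p|^m+V(x)\cdot p-f(x)$ satisfies (H0)--(H3) if $b,V,f$ are bounded and H\"older continuous and $\inf b>0$.
\end{remark}

\subsection{Main results}
We use the standard notion of solution, as in~\cite{BI08,CLLT}.

\begin{definition}
A function $u\in C_b(\R^N)$ is a \emph{viscosity subsolution} of~\eqref{eq:HJ} if
\[
\lambda u(x)-\I[B_\delta](x,\phi,D\phi(x))-\I[B_\delta^c](x,u,D\phi(x))+H(x,D\phi(x))\le0
\]
whenever $\delta\in(0,1)$, $\phi\in C^2(\overline{B_\delta(x)})$, and $u-\phi$ attains its maximum over $B_\delta(x)$ at $x$. \emph{Supersolutions} are defined with minima and the reverse inequality. A \emph{solution} is a function that is both.
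\end{definition}

\begin{theorem}[H\"older regularity]\label{thm:Hol}
Let $\lambda\ge0$ and assume {\rm(L1)}, {\rm(L$_\gamma$)} and {\rm(H0)--(H2)}. Let $u\in C_b(\R^N)$ be a viscosity solution of~\eqref{eq:HJ}, and set $M=1+\osc(u)$. There exist constants $C,k$, depending only on the data, such that the following holds whenever $r=|x-y|\in(0,1/2]$.
\begin{itemize}
\item[(i)] If $\gamma\ge\sigma-1$, which is always the case for $\gamma=1$, then
\[
|u(x)-u(y)|\le CM\,r\exp\bigl(C\sqrt{|\log r|}\bigr).
\]
In particular, $u\in C^{0,\theta}(\R^N)$ for every $\theta\in(0,1)$.
\item[(ii)] If $\gamma>\sigma-1$ and $\zeta_H$ is linear, then $|u(x)-u(y)|\le CM\,r|\log r|^k$.
\item[(iii)] If $\gamma<\sigma-1$ and $m>\sigma-\gamma$, then
\[
|u(x)-u(y)|\le CM\,r^\theta\qquad\text{with}\quad\theta=\frac{m-\sigma+\gamma}{m-1}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Lipschitz regularity]\label{thm:Lip}
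Let $\lambda\ge0$. Assume {\rm(L1)}, {\rm(L$_\gamma$)} with $\gamma>\sigma-1$, {\rm(H1)} and {\rm(H3)}. Then every viscosity solution $u\in C_b(\R^N)$ of~\eqref{eq:HJ} satisfies
\[
|u(x)-u(y)|\le C\bigl(1+\osc(u)\bigr)|x-y|\qquad\text{for all }x,y\in\R^N,
\]
where $C$ depends only on the data.
\end{theorem}

\begin{theorem}[Failure of Lipschitz regularity]\label{thm:cex}
Let $N=1$, $\sigma\in[1,2)$, $m>1$ and $\lambda\ge0$. There exist
\begin{itemize}
\item measures $\nu_x(dz)=K(x,z)\,dz$, supported in $[-1/2,1/2]$, that satisfy {\rm(L1)} and
\begin{equation}\label{eq:Klip}
|K(x,z)-K(y,z)|\le C|x-y|\,|z|^{-1-\sigma}\qquad\text{for all }x,y\in\R,\ z\ne0,
\end{equation}
\item a Hamiltonian $H(x,p)=G(p)-f(x)$, with $G$ convex and $f$ bounded and Lipschitz, that satisfies {\rm(H0)--(H2)} with $\alpha=1$,
\end{itemize}
such that~\eqref{eq:HJ} has a bounded viscosity solution $u$ which is not Lipschitz continuous. If $\sigma>1$, then for any given $k>0$ one can also achieve
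\begin{equation}\label{eq:lower}
\limsup_{x\to0}\frac{|u(x)-u(0)|}{|x|\,\bigl|\log|x|\bigr|^{k}}=+\infty .
\end{equation}
\end{theorem}

\begin{remark}\label{rk:sharp}
The measures of Theorem~\ref{thm:cex} satisfy all of (L1)--(L3) in~\cite{CLLT}. Hence, under the assumptions of that paper and for $\sigma\in[1,2)$, the H\"older exponents that always hold are exactly the $\theta<1$. It also follows that neither (H3) in Theorem~\ref{thm:Lip} nor the ellipticity assumption in~\cite[Theorem~2.4]{CLLT} can be dropped.

The conditions on $\gamma$ are examined in Section~\ref{sec:gamma}. There we show that the exponent in Theorem~\ref{thm:Hol}(iii) is optimal in its whole range, and that no H\"older exponent holds if $m\le\sigma-\gamma$. We also show that Theorem~\ref{thm:Lip} fails for $\gamma=\sigma-1$ and $m=2$. We do not know whether the factor $\exp(C\sqrt{|\log r|})$ in~(i) can always be replaced by a power of $|\log r|$.
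\end{remark}

\section{Proof of H\"older regularity -- Theorem~\ref{thm:Hol}}\label{sec:Hol}

If $\sigma\le1$, then $\gamma>\sigma-1$, and (L$_\gamma$) still holds when $\sigma$ is replaced by a number in $(1,1+\gamma)$. In this section and the next we therefore assume that $\sigma\in(1,2)$. We fix a solution $u$ and set
\[
M:=1+\osc(u),\qquad\kappa:=1+\gamma-\sigma .
\]
For $\ell,d>0$, we consider the property
\[
\PP(\ell,d):\qquad|u(x)-u(y)|\le\ell|x-y|\quad\text{whenever }|x-y|\ge d .
\]
Clearly $\PP(M/d,d)$ holds for every $d>0$. Moreover, $\PP(\ell,d)$ implies
\begin{equation}\label{eq:3ld}
|u(x)-u(y)|\le3\ell d\qquad\text{whenever }|x-y|\le d,
\end{equation}
as one sees by passing through a point at distance $d$ from $y$ and $d+|x-y|$ from $x$.

\subsection{The three-point estimate}

\begin{prop}\label{prop:3pt}
Assume {\rm(L1)}, {\rm(L$_\gamma$)} and {\rm(H1)}. Suppose that $\PP(\ell,d)$ holds with $\ell\ge M$ and $d\le1$. Let
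\[
0<\eps\le\eta\le\tfrac12,\qquad L\ge(1+\eta)\ell,\qquad A\ge0,\qquad\theta\in(0,1),
\]
and set $\varphi(t)=Lt+At^\theta$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] For all $x,y\in\R^N$, we have $|u(x)-u(y)|\le\varphi(|x-y|)+4\eps\ell d$.
\item[(b)] There exist $t\in(0,d)$ and $\bar x,p,q\in\R^N$, with $|p|=\varphi'(t)$ and $|q|\le(1+\eta)\ell$, such that
\begin{equation}\label{eq:b}
\D_\eps(\bar x,p,q)\le C\bigl(|p|\,t^\kappa+\ell\,d^\kappa+|p|^md^\alpha\bigr).
\end{equation}
\end{itemize}
The constant $C$ depends only on the data.
\end{prop}

\begin{proof}
We assume that (a) fails and prove (b).

\smallskip
\emph{Step 1: tripling of variables.}
Let $\rho=\eta d/4$ and
\[
\phi(\xi)=\varphi(|\xi|),\qquad\psi(\xi)=(1+\eta)\ell\bigl(\sqrt{\rho^2+|\xi|^2}-\rho\bigr).
\]
Then $\psi\ge0=\psi(0)$. For $|\xi|\ge d$, we have $\psi(\xi)\ge\ell|\xi|+\ell(\eta d-2\rho)>\ell|\xi|$. Define
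\[
\Phi_0(x_0,x_1,x_2)=\bigl[u(x_1)-u(x_0)-\phi(x_1-x_0)\bigr]+\eps\bigl[u(x_2)-u(x_0)-\psi(x_2-x_0)\bigr].
\]
Taking $x_2=x_0$ shows that $\sup\Phi_0>4\eps\ell d$.

Fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1=\chi(0)$. Choose $\beta\in(0,\eps d]$ so small that $\beta\|D\chi\|_\infty\le1$ and $\zeta_H(\beta\|D\chi\|_\infty)\le d^\alpha$. Pick $(y_0,y_1,y_2)$ with $\Phi_0(y_0,y_1,y_2)>\sup\Phi_0-\beta$, and let
\[
\Phi(x_0,x_1,x_2)=\Phi_0(x_0,x_1,x_2)+\beta\chi(x_0-y_0).
\]
We have $\sup\Phi>\sup\Phi_0$, while $\Phi\le\sup\Phi_0$ when $|x_0-y_0|\ge1$. Also, $\Phi\to-\infty$ as $|x_1-x_0|+|x_2-x_0|\to\infty$. Hence $\Phi$ attains its maximum at some point $(\bar x_0,\bar x_1,\bar x_2)$.

Comparing with $(\bar x_0,\bar x_1,\bar x_0)$ gives $u(\bar x_2)-u(\bar x_0)\ge\psi(\bar x_2-\bar x_0)\ge0$. By $\PP(\ell,d)$, this forces $|\bar x_2-\bar x_0|<d$. By~\eqref{eq:3ld}, the second bracket in $\Phi_0$ is then at most $3\ell d$, so that
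\[
u(\bar x_1)-u(\bar x_0)-\phi(\bar x_1-\bar x_0)>4\eps\ell d-3\eps\ell d-\beta\ge0 .
\]
Using $\PP(\ell,d)$ again, we have altogether
\begin{equation}\label{eq:loc}
t:=|\bar x_1-\bar x_0|\in(0,d),\qquad|\bar x_2-\bar x_0|<d,\qquad u(\bar x_1),\,u(\bar x_2)\ge u(\bar x_0).
\end{equation}

\emph{Step 2: the viscosity inequalities.}
Set
\[
p_1=p:=D\phi(\bar x_1-\bar x_0),\qquad p_2=q:=D\psi(\bar x_2-\bar x_0),\qquad p_0:=\frac{p+\eps q+\beta D\chi(\bar x_0-y_0)}{1+\eps}.
\]
Then $|p|=\varphi'(t)\ge L\ge1$ and $|q|\le(1+\eta)\ell\le|p|$. Freezing two of the three variables, we obtain locally smooth test functions with gradients $p_i$. They touch $u$ from above at $\bar x_1$ and $\bar x_2$, and from below at $\bar x_0$. Let
\begin{gather*}
w_0=-(1+\eps),\qquad w_1=1,\qquad w_2=\eps,\qquad\nu^i=\nu_{\bar x_i},\\
V_i(z)=w_i\bigl(u(\bar x_i+z)-u(\bar x_i)-\1_B(z)\,p_i\cdot z\bigr).
\end{gather*}
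We multiply the viscosity inequality at $\bar x_i$ by $w_i$ and add. By~\eqref{eq:loc}, $\lambda\sum_iw_iu(\bar x_i)\ge0$. The integrals of the test functions over $B_\delta$ tend to zero with $\delta$, by (L1). Hence
\begin{equation}\label{eq:visc}
\sum_{i=0}^2w_iH(\bar x_i,p_i)\le\limsup_{\delta\to0}\ \sum_{i=0}^2\int_{B_\delta^c}V_i\,d\nu^i .
\end{equation}
By (H1), \eqref{eq:loc} and the choice of $\beta$,
\begin{equation}\label{eq:Hside}
\sum_{i=0}^2w_iH(\bar x_i,p_i)\ge\D_\eps(\bar x_0,p,q)-C|p|^md^\alpha .
\end{equation}

\emph{Step 3: a pointwise bound for the increments.}
Define
\[
E_1(z)=2|p|\min\Bigl(|z|,\frac{|z|^2}{t}\Bigr),\qquad E_2(z)=3\eps\ell\min\Bigl(|z|,\frac{|z|^2}{\rho}\Bigr)\qquad\text{for }|z|<1,
\]
and $E_1(z)=E_2(z)=3\ell$ for $|z|\ge1$. We claim that, for every subset $S\subset\{0,1,2\}$ and every $z$,
\begin{equation}\label{eq:subset}
\sum_{i\in S}V_i(z)\le\sum_{i=1}^2\bigl|\1_S(i)-\1_S(0)\bigr|\,E_i(z)+C\beta\,\1_S(0)\min(1,|z|^2).
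\end{equation}

First let $|z|<1$. With $\xi=\bar x_1-\bar x_0$, the concavity of $\varphi$ gives
\[
\phi(\xi\pm z)-\phi(\xi)\mp p\cdot z\le|p|\Bigl(|\xi\pm z|-t\mp\frac{\xi\cdot z}{t}\Bigr)\le E_1(z).
\]
In the last step we used the triangle inequality and $|\xi\pm z|\le(|\xi\pm z|^2+t^2)/(2t)$. Since $|D\psi|\le\frac32\ell$ and $D^2\psi\le\frac32\ell\rho^{-1}I$, the corresponding remainder for $\eps\psi$ is at most $E_2(z)$. Now translate by $z$ the points $\bar x_i$ with $i\in S$, and leave the others fixed. This does not increase $\Phi$. The difference $\bar x_i-\bar x_0$ changes, by $\pm z$, only if $\1_S(i)\ne\1_S(0)$. The first-order terms are those subtracted in the definition of the $V_i$, so~\eqref{eq:subset} follows.

Next let $|z|\ge1$. If $S=\{0,1,2\}$, the same translation bounds the left-hand side of~\eqref{eq:subset} by $\beta$. If $S$ is a nonempty proper subset, the left-hand side is at most $3\,\osc(u)\le3\ell$, and at least one $E_i$ appears on the right. The case $S=\emptyset$ is trivial. This proves the claim.

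\smallskip
\emph{Step 4: estimate of the nonlocal terms.}
Let $a_i\in[0,1]$ be the density of $\nu^i$ with respect to $\nu^0+\nu^1+\nu^2$. Apply~\eqref{eq:subset} with $S=\{i:a_i(z)>s\}$ and integrate over $s\in(0,1)$. This gives
\[
\sum_{i=0}^2a_i(z)V_i(z)\le\sum_{i=1}^2|a_i(z)-a_0(z)|\,E_i(z)+C\beta\,a_0(z)\min(1,|z|^2).
\]
Therefore, by (L1),
\begin{equation}\label{eq:NL}
\sum_{i=0}^2\int_{B_\delta^c}V_i\,d\nu^i\le\sum_{i=1}^2\int_{\R^N}E_i\,d|\nu^i-\nu^0|+C\beta .
\end{equation}
For $0<r\le1$ and $|x-y|\le1$, Fubini's theorem and (L$_\gamma$) yield
\begin{align*}
\int_B\min\Bigl(|z|,\frac{|z|^2}{r}\Bigr)\,|\nu_x-\nu_y|(dz)
&\le C_\nu|x-y|^\gamma\Bigl(\int_0^r\frac{2s^{1-\sigma}}{r}\,ds+\int_r^1s^{-\sigma}\,ds\Bigr)\\
&\le C|x-y|^\gamma r^{1-\sigma},
\end{align*}
because $1<\sigma<2$. Moreover, $|\nu_x-\nu_y|(B^c)\le C_\nu|x-y|^\gamma$. So the right-hand side of~\eqref{eq:NL} is at most
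\[
C\bigl(|p|\,t^{\gamma+1-\sigma}+\eps\ell\,d^\gamma(\eta d)^{1-\sigma}+\ell d^\gamma+\beta\bigr)\le C\bigl(|p|\,t^\kappa+\ell d^\kappa\bigr).
\]
Here we used $\eps\eta^{1-\sigma}\le1$ and $\beta\le d^\gamma\le d^\kappa$. Together with~\eqref{eq:visc} and~\eqref{eq:Hside}, this proves~\eqref{eq:b} with $\bar x=\bar x_0$.
\end{proof}

\subsection{Estimate of the Hamiltonian terms}
When $q$ is small compared with $p$, superlinearity alone makes the defect $\D_\eps$ large.

\begin{lemma}\label{lem:H}
Assume {\rm(H0)--(H2)}. There exist $c_0\in(0,1)$ and $R_0\ge1$, depending only on the data, such that
\[
\D_\eps(x,p,q)\ge c_0\,\eps|p|^m-C|p|^{m-1}
\]
for all $x\in\R^N$, $|p|\ge R_0$, $|q|\le c_0|p|$ and $\eps\in(0,1/2]$. If $\zeta_H$ is linear, the term $C|p|^{m-1}$ can be omitted.
\end{lemma}

\begin{proof}
Let $R\ge1$ and $|p'|,|p''|\le R$. Applying (H1) along the segment $[p',p'']$, in equal steps of length at most one, we get
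\[
|H(x,p')-H(x,p'')|\le C\bigl(\iota+|p'-p''|\bigr)R^{m-1},
\]
where $\iota=0$ if $\zeta_H$ is linear and $\iota=1$ otherwise. With (H0), this also gives $H(x,q)\ge-C(1+|q|^m)$.

Let $\mu=1/(1+\eps)$ and $|p|\ge\max(2r_0,1)$. By (H2) at the point $\mu p$,
\[
H(x,p)-(1+\eps)H(x,\mu p)\ge\eps\bigl(2^{-m}b_m|p|^m-b_0\bigr).
\]
Since $(p+\eps q)/(1+\eps)=\mu p+\mu\eps q$, we obtain, for $|q|\le|p|$,
\[
\D_\eps(x,p,q)\ge\eps\bigl(2^{-m}b_m|p|^m-C-C|q|\,|p|^{m-1}\bigr)-C\iota|p|^{m-1}.
\]
It remains to take $c_0$ small and $R_0$ large.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:Hol}]
Let $\Lambda=2/c_0+4$. Suppose that $\PP(\ell,d)$ holds with $\ell\ge\max(M,R_0)$ and $d\le1$. We apply Proposition~\ref{prop:3pt} with $\eta=1/2$ and $L=2\ell/c_0$. Alternative~(a) implies
\begin{equation}\label{eq:step}
\PP\bigl(\Lambda\ell+A(\eps d)^{\theta-1},\ \eps d\bigr).
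\end{equation}
In alternative~(b), we have $|q|\le c_0|p|$ and $|p|\ge\ell$. Using Lemma~\ref{lem:H} and dividing by $|p|^m$, we find
\begin{equation}\label{eq:obst}
\eps\le C\Bigl(\ell^{-1}+|p|^{1-m}(t^\kappa+d^\kappa)+d^\alpha\Bigr),
\end{equation}
and the term $\ell^{-1}$ is absent if $\zeta_H$ is linear. Hence~\eqref{eq:step} holds for every $\eps\in(0,1/2]$ for which~\eqref{eq:obst} is impossible.

Below, $d_0\le\min(1/R_0,1/e)$ is a small constant depending only on the data. For $r\ge d_0$, all three estimates follow from $\PP(M/d_0,d_0)$.

\smallskip
\emph{Proof of (i).}
Here $\kappa\ge0$, and we take $A=0$. Let $\tau=\min(\alpha,m-1,\kappa)$ if $\kappa>0$, and $\tau=\min(\alpha,m-1)$ if $\kappa=0$. Since $t<d$, \eqref{eq:obst} implies $\eps\le C_1(\ell^{-\tau}+d^\tau)$ for some $C_1$ depending on the data. Choose $d_0$ with $2C_1d_0^\tau<1/2$, and set
\[
\ell_j=\Lambda^jM/d_0,\qquad\eps_j=2^{-1-\tau j},\qquad d_{j+1}=\eps_jd_j .
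\]
Both $\ell_j^{-1}$ and $d_j$ are at most $2^{-j}d_0$, so $C_1(\ell_j^{-\tau}+d_j^\tau)<\eps_j$. By induction, $\PP(\ell_j,d_j)$ holds for all $j$. If $d_j\le r<d_{j-1}$, then $j^2\le C|\log d_{j-1}|\le C|\log r|$. Thus
\[
|u(x)-u(y)|\le\ell_jr\le CM\,r\exp\bigl(C\sqrt{|\log r|}\bigr).
\]

\emph{Proof of (ii).}
Now $\kappa>0$ and $\zeta_H$ is linear. With $A=0$, \eqref{eq:obst} implies $\eps\le C_1d^\tau$. We keep the same $\ell_j$ and take $\eps_j=d_j^{\tau/2}$, $d_{j+1}=\eps_jd_j$. If $d_0$ is small, then $C_1d_j^\tau<\eps_j\le1/2$, so $\PP(\ell_j,d_j)$ holds for all $j$. If $d_j\le r<d_{j-1}$, then $|\log r|\ge(1+\tau/2)^{j-1}$. Therefore $\ell_j\le CM|\log r|^k$, with $k=\log\Lambda/\log(1+\tau/2)$.

\smallskip
\emph{Proof of (iii).}
Here $\kappa<0$, and the exponent $\theta\in(0,1)$ of the statement satisfies $(m-1)(\theta-1)=\kappa$. We use this $\theta$ in $\varphi$, with $A>0$. Since $|p|\ge\theta At^{\theta-1}$ and $d^\kappa\le t^\kappa$, \eqref{eq:obst} implies
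\begin{equation}\label{eq:obst3}
\eps\le C\bigl(\ell^{-1}+(\theta A)^{1-m}+d^\alpha\bigr).
\end{equation}
First fix $\eps\in(0,1/2]$ with $\Lambda\eps^{1-\theta}\le1/2$. Then fix $A$ large and $d_0$ small, so that~\eqref{eq:obst3} fails whenever $d\le d_0$ and $\ell\ge1/d_0$. Set
\[
\Gamma=\max(2A,Md_0^{-\theta}),\qquad d_j=\eps^jd_0,\qquad\ell_j=\Gamma d_j^{\theta-1}\ge M/d_0 .
\]
Then $\PP(\ell_0,d_0)$ holds, and
\[
\Lambda\ell_j+Ad_{j+1}^{\theta-1}=(\Lambda\eps^{1-\theta}\Gamma+A)\,d_{j+1}^{\theta-1}\le\ell_{j+1}.
\]
By~\eqref{eq:step}, $\PP(\ell_j,d_j)$ holds for all $j$. For $d_j\le r<d_{j-1}$, we conclude that
\[
|u(x)-u(y)|\le\ell_jr\le\Gamma\eps^{\theta-1}r^\theta\le CMr^\theta.\qedhere
\]
\end{proof}

\section{Proof of Lipschitz regularity -- Theorem~\ref{thm:Lip}}\label{sec:Lip}

In the previous proof, each step multiplies the slope by a fixed factor $\Lambda$. Under (H3), we can take $L$ close to $\ell$, and the successive factors have a finite product.

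\begin{proof}[Proof of Theorem~\ref{thm:Lip}]
Let $\tau=\min(\alpha,\kappa)>0$. Let $d_0\le\min(1,1/r_0)$ be a small constant depending on the data. Suppose that $\PP(\ell,d)$ holds with $d\le d_0$ and $\ell\ge M/d_0$. We apply Proposition~\ref{prop:3pt} with
\[
\eps=\eta=d^{\tau/(n+2)},\qquad L=(1+2\eta)\ell,\qquad A=0.
\]
These parameters are admissible if $d_0$ is small enough.

In alternative~(b), we have $|p|=L$ and $|p-q|\ge\eta\ell\ge\eta L/2$. Then (H3) and~\eqref{eq:b} give
\[
2^{-n}c_H\,\eta^{n+1}L^m\le CL^md^\tau=CL^m\eta^{n+2}.
\]
This bounds $\eta$ from below, which is impossible if $d_0$ is small. So~(a) holds. For $|x-y|\ge d/2$, it gives $|u(x)-u(y)|\le(L+8\eps\ell)|x-y|$. We have proved that
\[
\PP(\ell,d)\quad\Longrightarrow\quad\PP\Bigl(\bigl(1+10\,d^{\tau/(n+2)}\bigr)\ell,\ \frac d2\Bigr).
\]
Starting from $\PP(M/d_0,d_0)$ and iterating, we conclude that $u$ is Lipschitz continuous with constant at most
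\[
\frac{M}{d_0}\prod_{j\ge0}\Bigl(1+10\,(2^{-j}d_0)^{\tau/(n+2)}\Bigr)\le CM .\qedhere
\]
\end{proof}

\section{Non-Lipschitz solutions}\label{sec:cex}

In this section $N=1$. All the solutions below are smooth outside the origin and satisfy the equation there in the classical sense, hence also in the viscosity sense. The origin is examined separately.

\subsection{Lipschitz dependence of the measures: proof of Theorem~\ref{thm:cex}}

The solution is a sum of increasing profiles $w_j$ at rapidly decreasing scales, where $w_j$ has slope $Q^j$ at the origin. The Hamiltonian is affine on the range of slopes of each profile, so the equation splits into linear ones. An $x$-independent family of jumps to the left cancels the resulting linear terms, but produces a large zero-order term. This term is in turn cancelled by the drift of an $x$-dependent family of much smaller jumps.

Fix $Q\ge2$. Constants may now depend on $Q,m,\sigma,\lambda$, but not on the indices $i,j$. We write $X_j\lesssim Y_j$ if $X_j\le C^{j+1}Y_j$ for such a constant $C$.

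\smallskip
\emph{Step 1: the Hamiltonian.}
For $j\ge0$, let $P_j=\sum_{0\le i<j}Q^i$, $a_j=Q^{(m-1)j}$ and $A_j=\sum_{i\le j}a_i$. Define
\[
G(p)=\sum_{j\ge0}a_j\,(|p|-P_j)_+ .
\]
This function is convex. Its slope on $[P_j,P_{j+1}]$ is $A_j\le C(1+P_j)^{m-1}$. If $j\ge1$, $P_j\le|p|\le P_{j+1}$ and $\mu\in(0,1]$, then
\[
\mu G(p/\mu)-G(p)=\sum_ia_i\bigl[(|p|-\mu P_i)_+-(|p|-P_i)_+\bigr]\ge(1-\mu)a_jP_j\ge(1-\mu)\frac{|p|^m}{2^mQ}.
\]
So $G(p)-f(x)$ satisfies (H0)--(H2) with $\alpha=1$, for any bounded Lipschitz function $f$.

\smallskip
\emph{Step 2: the scales and the solution.}
Let $h_0=1/4$. Define $t_j<s_j<l_j<h_j$ recursively by
\begin{equation}\label{eq:scales}
\int_{l_j}^{h_j}z^{-\sigma}\,dz=h_j^{-2},\qquad s_j=h_j^2\,l_j,\qquad t_j=h_j^4\,s_j,\qquad h_{j+1}=t_j^3 .
\end{equation}
The first equation has a solution $l_j>0$ because $\sigma\ge1$. We have $l_j\ge4s_j$, $s_j\ge4t_j$ and $2s_{j+1}+h_{j+1}\le t_j$. Since $h_{j+1}\le h_j^{21}$, the series $\sum_jC^jh_j$ converges for every $C$.

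Let $W$ be a smooth odd function with $0<W'\le1$, $W(x)=x$ on $[0,1]$ and $W(x)=\sqrt x$ on $[4,\infty)$. Then $W/W'$ is globally Lipschitz. Let $\chi\in C_c^\infty((-2,2))$ be even, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Set
\[
w_j(x)=Q^j\int_0^xW'(y/t_j)\,\chi(y/s_j)\,dy,\qquad u=\sum_{j\ge0}w_j .
\]
Thus $w_j=Q^jt_jW(x/t_j)$ for $|x|\le s_j$, and in particular $w_j=Q^jx$ for $|x|\le t_j$. Also $w_j=\pm\|w_j\|_\infty$ for $\pm x\ge2s_j$. Furthermore,
\begin{equation}\label{eq:w}
\begin{gathered}
\|w_j\|_\infty\lesssim s_j,\qquad0\le w_j'\le Q^j,\qquad\|w_j'''\|_\infty\lesssim t_j^{-2},\\
|w_j'(x)|+s_j|w_j''(x)|\lesssim\sqrt{t_j/s_j}=h_j^2\qquad\text{for }|x|\ge s_j .
\end{gathered}
\end{equation}
The series converges uniformly. Near any $x\ne0$, all but finitely many of its terms are constant. So $u$ is bounded, continuous, odd, and smooth outside the origin.

Let $0<|x|<2s_0$, and let $i$ be the largest index with $|x|<2s_i$. Then $w_j'(x)=Q^j$ for $j<i$ and $w_j'(x)=0$ for $j>i$. Hence $u'(x)=P_i+w_i'(x)\in[P_i,P_{i+1}]$, and
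\begin{equation}\label{eq:lin}
G(u'(x))=\sum_{j\ge0}A_jw_j'(x).
\end{equation}
For $|x|\ge2s_0$, both sides of~\eqref{eq:lin} vanish.

\smallskip
\emph{Step 3: the measures.}
Let $\varrho\in C_c^\infty((1/2,3/2))$ be nonnegative, with $\int\varrho=\int z\varrho(z)\,dz=1$. Let $\varrho_j(z)=h_j^{-1}\varrho(z/h_j)$. The kernel $h_j^{-1}\varrho_j(-z)$ defines the operator
\[
D_jw(x)=\frac1{h_j}\int\bigl(w(x-z)-w(x)+zw'(x)\bigr)\varrho_j(z)\,dz=w'(x)+\frac{\varrho_j*w(x)-w(x)}{h_j}.
\]
Next let $g_{-1}=0$ and, for $j\ge0$,
\[
c_j=\lambda+\sum_{i\le j}\frac{a_i}{h_i}\lesssim\frac1{h_j},\qquad g_j(x)=c_jt_j\,\frac{W(x/t_j)}{W'(x/t_j)},\qquad b_j(x)=\bigl(g_j(x)-g_{j-1}(x)\bigr)\chi(x/s_j).
\]
Then $b_j(0)=0$ and $|b_j'|\le Cc_j$. The sum $\bar b_j=\sum_{i\le j}b_i$ equals $g_j$ for $|x|\le s_j$, and it equals $g_{j-1}+b_j$ for $|x|\le2s_j$. In particular,
\begin{equation}\label{eq:bbar}
\bar b_jw_j'=c_jw_j\quad\text{for }|x|\le s_j,\qquad|\bar b_j'|+s_j^{-1}|\bar b_j|\le Cc_j\quad\text{for }|x|\le2s_j .
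\end{equation}
We define
\begin{gather*}
K_j(x,z)=\frac{h_j^2}{|z|^{1+\sigma}}\Bigl[(b_j(x))_+\1_{(-h_j,-l_j)}(z)+(b_j(x))_-\1_{(l_j,h_j)}(z)\Bigr],\\
K(x,z)=\sum_{j\ge0}\frac{a_j}{h_j}\,\varrho_j(-z)+\sum_{j\ge0}K_j(x,z).
\end{gather*}
The kernels $K_j$ have disjoint supports in $z$. The quantities $h_j^2(\|b_j\|_\infty+\|b_j'\|_\infty)\lesssim h_j$ are bounded uniformly in $j$. This gives~\eqref{eq:Klip}. Since $\sum_ja_jh_j<\infty$, it also gives (L1). All jumps have length at most $3/8$.

Let $\J_i$ be the operator with kernel $K_i$. It vanishes unless $|x|<2s_i$. If $i>j$, then $\J_iw_j=0$, because $w_j$ is linear on $[-t_j,t_j]$ and $2s_i+h_i\le t_j$. If $i\le j$, every jump of $\J_i$ lands in $\{|y|\ge2s_i\}$, on the side opposite to the sign of $b_i(x)$. There $|w_j|=\|w_j\|_\infty$. By~\eqref{eq:scales}, $-\int zK_i(x,z)\,dz=b_i(x)$. Hence, for $i\le j$,
\[
\J_iw_j=b_iw_j'-n_i\bigl(|b_i|\,w_j+b_i\|w_j\|_\infty\bigr),\qquad n_i:=h_i^2\int_{l_i}^{h_i}z^{-1-\sigma}\,dz\le\frac1{l_i}.
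\]

\emph{Step 4: the right-hand side is Lipschitz.}
Let $f_j=\lambda w_j-\I w_j+A_jw_j'$. Since $\I=\sum_ia_iD_i+\sum_i\J_i$, the formulas above give $f_j=T_1-T_2-T_3+T_4$, where
\begin{align*}
T_1&=c_jw_j-\bar b_jw_j',&T_2&=\sum_{i\le j}\frac{a_i}{h_i}\,\varrho_i*w_j,\\
T_3&=\sum_{i>j}a_iD_iw_j,&T_4&=\sum_{i\le j}n_i\bigl(|b_i|\,w_j+b_i\|w_j\|_\infty\bigr).
\end{align*}
We estimate their derivatives, using~\eqref{eq:scales}, \eqref{eq:w} and~\eqref{eq:bbar}.
\begin{itemize}
\item The term $T_1$ vanishes for $|x|\le s_j$ and is locally constant for $|x|>2s_j$. In between, $|T_1'|\le Cc_j(|w_j'|+s_j|w_j''|)\lesssim h_j$.
\item Since $\|\varrho_i'\|_{L^1}\le C/h_i$, we have $|T_2'|\lesssim\|w_j\|_\infty/h_j^2\lesssim l_j\le h_j$.
\item By Taylor's formula, $|(D_iw_j)'|\le Ch_i\|w_j'''\|_\infty$. Hence $|T_3'|\lesssim h_{j+1}/t_j^2=t_j\le h_j$.
\item On the support of $w_j'$, we have $|b_i|\le Cc_is_j$. Hence $|T_4'|\lesssim c_js_j/l_j\lesssim h_j$ almost everywhere.
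\end{itemize}
Therefore $\sum_j\|f_j'\|_\infty<\infty$. Moreover, $f_j=\pm\lambda\|w_j\|_\infty$ for $\pm x\ge1$. It follows that $f=\sum_jf_j$ is bounded and Lipschitz continuous. For $x\ne0$, we have $\I u(x)=\sum_j\I w_j(x)$, because the tails of the series $\sum_jw_j$ are constant near $x$ and tend to zero uniformly. With~\eqref{eq:lin}, this gives
\[
\lambda u-\I u+G(u')=f\qquad\text{in }\R\setminus\{0\}.
\]

\emph{Step 5: behavior at the origin.}
For $0<|x|\le t_j$, we have $u(x)/x\ge Q^j$. So $u(x)/x\to+\infty$ as $x\to0$. No smooth function can then touch $u$ at $0$, from above or from below. Hence $u$ is a viscosity solution in $\R$, and it is not Lipschitz continuous.

Finally, let $\sigma>1$. By~\eqref{eq:scales}, $l_j^{1-\sigma}=h_j^{1-\sigma}+(\sigma-1)h_j^{-2}\le h_j^{-3}$. Hence $h_{j+1}\ge h_j^{\omega}$, where $\omega=18+9/(\sigma-1)$ does not depend on $Q$. Thus $|\log t_j|\le|\log h_{j+1}|\le\omega^{j+1}\log4$, whereas $u(t_j)\ge Q^jt_j$. Choosing $Q>\max(2,\omega^k)$ gives~\eqref{eq:lower}. This completes the proof of Theorem~\ref{thm:cex}.\qed

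\subsection{H\"older dependence of the measures}\label{sec:gamma}

We now take $\lambda=0$, $H(x,p)=|p|^m-f(x)$, $\sigma\in(1,2)$ and $0<\gamma\le\sigma-1$. Both examples use jumps of size comparable to $|x|$. Let $\varrho\in C_c^\infty((0,\infty))$ be a probability density. Let $\chi\in C_c^\infty(\R)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. Set $\mu_0=0$ and
\[
\mu_x(dz)=\chi(x)\,|x|^{\gamma-\sigma-1}\varrho(-z/x)\,dz\qquad\text{for }x\ne0 .
\]
We take the support of $\chi$ so small that $|x|,|z|<1/2$ on the support of this kernel. The associated operator is
\begin{equation}\label{eq:J}
\J v(x)=\chi(x)\,|x|^{\gamma-\sigma}\int_0^\infty\bigl(v(x-sx)-v(x)+sx\,v'(x)\bigr)\varrho(s)\,ds .
\end{equation}

The families $\mu_x$ and $\1_{\{x>0\}}\mu_x$ clearly satisfy (L1). They also satisfy (L$_\gamma$). Indeed, $\mu_x(B_\delta^c)$ vanishes unless $\delta\le C|x|$, so it is at most $C|x|^\gamma\delta^{-\sigma}$. This settles the case $|x-y|\ge\frac12\max(|x|,|y|)$. Otherwise, $x$ and $y$ are comparable and have the same sign, and differentiating the kernel in $x$ gives
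\[
|\mu_x-\mu_y|(B_\delta^c)\le C|x-y|\,|x|^{\gamma-\sigma-1}\1_{\{\delta\le C|x|\}}\le C|x-y|^\gamma\delta^{-\sigma}.
\]

The first example uses the same profile $x_+^\theta$ as~\cite[Section~5]{CLLT}. There the operator is a multiple of the fractional Laplacian, which requires $\theta>\sigma/2$. Our choice of kernel removes this restriction.

\begin{prop}\label{prop:sub}
Let $\gamma<\sigma-1$, $m>\sigma-\gamma$ and $\theta=(m-\sigma+\gamma)/(m-1)$. There exist measures satisfying {\rm(L1)} and {\rm(L$_\gamma$)}, and a bounded Lipschitz function $f$, such that $-\I u+|u'|^m=f$ has a bounded viscosity solution equal to $x_+^\theta$ near $0$.
\end{prop}

\begin{proof}
Let $u$ be smooth on $(0,\infty)$, equal to $x_+^\theta$ for $x\le1$, and constant for $x\ge2$. Take $\varrho$ supported in $(2/\theta,3/\theta)$. For $x>0$, \eqref{eq:J} gives
\[
\J u(x)=\chi(x)\,x^{\gamma-\sigma+\theta}\int(\theta s-1)\varrho(s)\,ds .
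\]
The integral is positive, and $\gamma-\sigma+\theta=m(\theta-1)$. So, for a suitable $c>0$, the measures $\nu_x=c\,\1_{\{x>0\}}\mu_x$ satisfy $\I u=\chi|u'|^m$ outside the origin. The equation then holds there with $f=(1-\chi)|u'|^m$, which is bounded and Lipschitz. At the origin, no test function touches $u$ from above. The supersolution inequality holds because $\nu_0=0$ and $f(0)=0$.
\end{proof}

If $1<m\le\sigma-\gamma$, we can apply Proposition~\ref{prop:sub} with $\gamma'=\sigma-m+\theta(m-1)>\gamma$, for any $\theta\in(0,1)$. Since (L$_{\gamma'}$) implies (L$_\gamma$), no H\"older exponent is valid in this range. We end with the borderline case.

\begin{prop}\label{prop:crit}
Let $\gamma=\sigma-1$. There exist measures satisfying {\rm(L1)} and {\rm(L$_\gamma$)}, and a bounded Lipschitz function $f$, such that $-\I u+|u'|^2=f$ has a bounded viscosity solution equal to $-x\log|x|$ near $0$.
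\end{prop}

\begin{proof}
Let $u$ be compactly supported, smooth outside the origin, and equal to $-x\log|x|$ on $[-2,2]$. For $|x|,|x-z|\le2$ and $x\ne0$,
\begin{equation}\label{eq:xlog}
u(x-z)-u(x)+zu'(x)=(z-x)\log|1-z/x|-z .
\end{equation}
Let $\I_0$ be the operator with the $x$-independent measure $2z^{-2}\1_{\{z<0\}}\,dz$, and let $R=\I_0u-|u'|^2$. Splitting the kernel by a smooth cutoff shows that $R$ is bounded and Lipschitz on $\{|x|\ge1/4\}$. For $0<\pm x<1/2$, \eqref{eq:xlog} gives
\[
\I_0u(x)=2\int_0^{1/|x|}\frac{(s\mp1)\log|1\mp s|-s}{s^2}\,ds-2u(x)+F(x),
\]
where $F(x)=2\int_1^\infty u(x-z)z^{-2}\,dz$ is smooth on $[-1/2,1/2]$. When we differentiate $R$, the singular terms cancel, and we find
\[
R'(x)=2-\frac{2(1-x)\log(1-x)}{x}+F'(x).
\]
This is bounded, so $R$ is Lipschitz on each side of the origin. Its jump there is
\[
R(0^+)-R(0^-)=2\int_0^\infty\frac{(s-1)\log|1-s|-(s+1)\log(1+s)}{s^2}\,ds<0,
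\]
since the integrand is negative.

Take $\varrho$ supported in $(5,6)$. By~\eqref{eq:J} and~\eqref{eq:xlog},
\[
\J u(x)=c_1\,\chi(x)\,\sgn(x),\qquad c_1=\int\bigl((s-1)\log(s-1)-s\bigr)\varrho(s)\,ds>0 .
\]
Choose $c>0$ such that $R+c\J u$ has no jump at $0$, and let $\I=\I_0+c\J$. Then $f=-R-c\J u$ extends to a bounded Lipschitz function, and the equation holds outside the origin. Since $u(x)/x\to+\infty$ as $x\to0$, there is no test function at the origin.
\end{proof}

\end{document}
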